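\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{\large\bf Analytic continuation of Hermitian metrics on canonically polarized manifolds and a local characterization of quotients of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a compact complex manifold with ample canonical line bundle, and $g$ a real-analytic Hermitian metric on $X$, for instance the K\"ahler-Einstein metric. We prove that $(X,g)$ is a quotient of a bounded symmetric domain as soon as the coefficients of $g$ in one holomorphic chart extend to real-meromorphic functions on $\mathbb C^n$. No algebraicity is assumed, and nothing is assumed about the universal cover. This follows from an extension theorem for germs of holomorphic isometries into $X$. A finite cover of $X$ splits as $(\Omega/\Gamma)\times Y$, where $\Omega$ is a bounded symmetric domain, and every real-meromorphic continuation of $g$ is pulled back from $\check\Omega\times Y$, where $\check\Omega$ is the compact dual. As further applications we determine all charts in which $g$ is algebraic, and we show that invariant metrics on a domain with a compact quotient have a natural boundary unless there is a symmetric factor. The proof uses Frankel's splitting theorem, scalar curvature invariants and subanalytic geometry.
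\end{abstract}

\section{Introduction}

The Bergman metric of a bounded symmetric domain $\Omega\Subset\mathbb C^n$ is rational in Harish-Chandra coordinates. Although it is complete on $\Omega$, it therefore continues across $\partial\Omega$ to the compact dual $\check\Omega$. This fact underlies Mok's extension theorem for germs of holomorphic isometries \cite{Mo12}. It also underlies the theorem of Chan and Mok \cite{CM18} that an algebraic subset of $\Omega$ admitting a compact quotient is totally geodesic.

By Aubin \cite{Au78} and Yau \cite{Ya78}, every compact complex manifold with ample canonical line bundle carries a K\"ahler-Einstein metric, and this metric is real-analytic. One may then ask on which of these manifolds the metric admits a continuation of the same kind, in any coordinates whatsoever. We show that this happens only on quotients of bounded symmetric domains. A function is called \emph{real-meromorphic} if it is locally a quotient of real-analytic functions.

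\begin{thm}\label{ThmChar}
Let $X$ be an $n$-dimensional compact complex manifold with ample canonical line bundle, and let $g$ be a real-analytic Hermitian metric on $X$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $X$ is a quotient of a bounded symmetric domain $\Omega$, and $g$ lifts to an $\Aut_0(\Omega)$-invariant metric.
\item[\rm(2)] In some holomorphic chart the coefficients $g_{i\bar j}$ are rational functions of $(z,\bar z)$.
\item[\rm(3)] In some holomorphic chart the coefficients $g_{i\bar j}$ extend to real-meromorphic functions on $\mathbb C^n$.
\end{enumerate}
\end{thm}

The chart may be arbitrarily small, and it need not be related to the algebraic structure of $X$. Condition (3) holds whenever the $g_{i\bar j}$ are given by a formula in $z$ and $\bar z$ involving only arithmetic operations and entire functions. For the K\"ahler-Einstein metric it is enough that $\det(g_{i\bar j})$ extends, since the logarithm of this determinant is a K\"ahler potential. Thus the K\"ahler-Einstein metric of a manifold which is not locally symmetric has no such formula in any coordinates.

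Theorem \ref{ThmChar} comes from a description of the continuations of $g$ to an arbitrary complex manifold $M$. A germ is called \emph{real-algebroid on $M$} if it is algebraic over the field of real-meromorphic functions on $M$. The conventions are fixed in Section \ref{Sec:Conv}.

\begin{thm}\label{ThmExt}
Let $(X,g)$ be as in Theorem \ref{ThmChar}. There are a bounded symmetric domain $\Omega$, a projective manifold $Y$ with ample canonical line bundle (either may be a point), and a finite unramified covering $(\Omega/\Gamma)\times Y\to X$ with the following properties. The lift of $g$ to $\Omega\times Y$ is $\Aut_0(\Omega)$-invariant and extends to a real-meromorphic tensor $\hat g$ on $\check\Omega\times Y$. Moreover, let $F=(F_1,F_2):(M,x_0)\to\Omega\times Y$ be a germ of holomorphic submersion.
\begin{enumerate}
\item[\rm(a)] If $F^*\hat g$ is real-algebroid on $M$, then the graph of $F_2$ lies in an irreducible closed analytic subset of $M\times Y$ of the same dimension as $M$.
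\item[\rm(b)] If $F^*\hat g$ is real-meromorphic on $M$, then $F$ continues to a meromorphic map from the universal cover of $M$ to $\check\Omega\times Y$. The component $F_2$ is already single-valued on a finite unramified cover of $M$.
\end{enumerate}
\end{thm}

In this sense $\check\Omega\times Y$ is the envelope of meromorphy of $g$. The tensor $F^*\hat g$ is allowed to have poles, to degenerate and to change signature on $M$. We give two further applications. The first shows that a metric determines at most one algebraic structure on the charts of $X$, and identifies that structure.

\begin{thm}\label{ThmAlg}
In the notation of Theorem \ref{ThmExt}, suppose that the coefficients of $g$ in a holomorphic chart $z=(z_1,\dots,z_n)$ are algebraic functions of $(z,\bar z)$. Then $z_1,\dots,z_n$ are germs of algebraic functions on $\check\Omega\times Y$, and $\hat g$ is algebraic on $\check\Omega\times Y$.
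\end{thm}

\begin{thm}\label{ThmBdy}
Let $D\Subset\mathbb C^n$ be a domain which is a regular cover of a compact complex manifold $X$. Let $g$ be a real-analytic Hermitian metric on $D$ invariant under deck transformations, such as the Bergman metric. Suppose that for some ball $U$ meeting $\partial D$ the germ of $g$ at some point of $U\cap D$ is real-algebroid on $U$. Then a finite unramified cover of $X$ has a locally symmetric factor of positive dimension.
\end{thm}

Earlier characterizations of local symmetry by algebraicity start from a global realization of a covering space. In \cite{CM18} it is an algebraic subset of a bounded symmetric domain. Koll\'ar and Pardon \cite{KP12} considered projective varieties with semialgebraic universal cover. Their conjecture on such covers, and their question on semialgebraic bounded domains with compact quotient, were recently settled in \cite{OA26a,OA26b}. Those theorems need no metric, and they are not consequences of ours. On the other hand, they do not apply to the hypothesis of Theorem \ref{ThmChar}, which concerns a single germ and allows transcendental functions. Related results for special metrics are Hulin's theorem \cite{Hu00} that a compact Einstein complex submanifold of $\mathbb P^N$ has positive Einstein constant, and the characterization by Ebenfelt, Xiao and Xu \cite{EXX20} of the ball in $\mathbb C^2$ through algebraicity of the Bergman kernel. The extension theorems of Calabi \cite{Ca53} and Mok \cite{Mo12} use a global kernel on the target, and no such kernel is available for a general $X$. The closest analogue of Theorem \ref{ThmExt} known to us is Pinchuk's theorem \cite{Pi78} on the continuation of germs of maps between nonspherical strictly pseudoconvex real-analytic hypersurfaces.

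In place of a kernel we use the scalar curvature invariants of $g$. By an argument going back to Singer \cite{Si60} (cf.\,\cite{Gr88,CO09}), their general level sets are locally the orbits of the isometry group of the universal cover. Frankel's theorem \cite{Fr95}, which builds on Nadel's semisimplicity theorem \cite{Na90}, makes the space of orbits into a projective manifold $Y$. The invariants continue wherever the metric does, so the graph of $F_2$ lies in a subanalytic subset of $M\times Y$ which is generically finite over $M$. We then show that a holomorphic branch of such a set crosses every real hypersurface, even one along which the metric has a pole. This step is modelled on the observation, used in \cite{CM18}, that a bounded quotient of real-analytic functions extends across a general boundary point. Branching along divisors is excluded by polarizing the metric. Finally, $F_1$ is recovered through Bergman's representative coordinates.

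One natural question is left open. We do not decide whether the K\"ahler-Einstein metric of a manifold which is not locally symmetric can be a \emph{multivalued} algebraic function in some chart. Theorem \ref{ThmAlg} only reduces this to the same question in the algebraic coordinates of $Y$.

\section{Preliminaries}

\subsection{Convention}\label{Sec:Conv}
Complex manifolds are connected and second countable. The complex-valued real-meromorphic functions on $M$ form a field $\mathscr R(M)$. By the identity theorem this field embeds in the field of real-meromorphic germs at any point. A germ at $x_0\in M$ is \emph{real-meromorphic on $M$} if it lies in $\mathscr R(M)$, and \emph{real-algebroid on $M$} if it is algebraic over $\mathscr R(M)$.

In Theorem \ref{ThmExt} we assume that $M$ carries meromorphic functions $z_1,\dots,z_m$ which are local coordinates at $x_0$. This holds for every open subset of a projective or Stein manifold. A germ of tensor is called real-meromorphic, resp.\ real-algebroid, on $M$ if its coefficients in these coordinates are so. Both classes of germs are fields closed under $\partial/\partial z_i$ and $\partial/\partial\bar z_i$. The \emph{polarization} of a real-analytic germ $u(z,\bar z)$ is the holomorphic germ $u(z,\bar w)$ in the independent variables $z$ and $\bar w$.

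\subsection{Subanalytic sets and two extension theorems}
Dimensions of subanalytic sets are real dimensions. We use the following standard facts \cite{BM88,DM96}.
\begin{enumerate}
\item[(S1)] The closure of a subanalytic set $E$, and any union of its connected components, are subanalytic. If $E\neq\varnothing$, then $\dim(\overline E\smallsetminus E)<\dim E$. A discrete, relatively compact subanalytic set is finite. A closed subanalytic set of codimension $\ge2$ does not disconnect a manifold.
\item[(S2)] Let $Y$ be compact, let $N\subset M$ be a subanalytic real-analytic submanifold, and let $E\subset N\times Y$ be subanalytic in $M\times Y$ with $\dim E\le\dim N$. Outside a closed subanalytic set of dimension $<\dim N$, the set $E$ is, locally over $N$, a finite disjoint union of graphs of real-analytic maps.
\end{enumerate}
We also use two classical extension theorems.
\begin{enumerate}
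\item[(E1)] Let $\varphi$ be holomorphic on one side of a real-analytic hypersurface and continuous up to it, with real-analytic boundary values. Then $\varphi$ extends holomorphically across the hypersurface. Indeed, the boundary values form a real-analytic CR function, which extends to a neighborhood \cite[\S1.7]{BER99}, and the extension equals $\varphi$ by boundary uniqueness.
\item[(E2)] (Levi's theorem, \cite[Chapter 1]{Siu74}.) Let $s(z',t)$ be meromorphic on $\Delta^{m-1}\times\{r<|t|<1\}$. Suppose that for all $z'$ in a set of positive measure the function $s(z',\cdot)$ is defined and extends meromorphically to $\Delta$. Then $s$ extends meromorphically to $\Delta^m$.
\end{enumerate}

\subsection{Representative coordinates on bounded symmetric domains}
Let $\Omega\Subset\mathbb C^d\subset\check\Omega$ be the Harish-Chandra and Borel embeddings. The Bergman kernel $K_\Omega(x,\bar a)$ is a rational function. For $a\in\mathbb C^d$ define
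\[
\beta_a(x)=\Big(\frac{\partial}{\partial\bar a_k}\log K_\Omega(x,\bar a)\Big)_{1\le k\le d}.
\]

\begin{lem}\label{LemRep}
For every $a\in\mathbb C^d$ the map $\beta_a:\check\Omega\dashrightarrow\mathbb C^d$ is birational.
\end{lem}
\begin{proof}
Since $\Omega$ is circular, $\beta_0$ is linear. Its matrix is that of the Bergman metric at $0$, so it is invertible. Let $G=\Aut_0(\check\Omega)$, let $\sigma$ be the conjugation of $G$ with respect to the real form $\Aut_0(\Omega)$, and write $J_h$ for the Jacobian determinant of $h\in G$. The identity
\[
K_\Omega\big(hx,\overline{\sigma(h)b}\big)\,J_h(x)\,\overline{J_{\sigma(h)}(b)}=K_\Omega(x,\bar b)
\]
holds for $h\in\Aut_0(\Omega)$. The left-hand side is meromorphic in $h$, so the identity holds for all $h\in G$. Choose $h$ such that $\sigma(h)$ is the translation by $-a$. Differentiating in $\bar b$ at $b=a$ gives $\beta_a=\beta_0\circ h$.
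\end{proof}

\section{Construction of the envelope}

Let $(X,g)$ be as in Theorem \ref{ThmChar}, and let $\widetilde X$ be the universal cover. Denote by $H$ the identity component of the group of holomorphic isometries of $(\widetilde X,g)$.

\subsection{Scalar curvature invariants}
Let $\nabla$ be the Levi-Civita connection of the Riemannian metric underlying $g$, let $R$ be its curvature tensor, and let $J$ be the complex structure. By a \emph{scalar invariant} we mean a real linear combination of complete contractions of tensor products of the $\nabla^jR$ and $\nabla^jJ$. It is a real-analytic function on $X$, and its lift to $\widetilde X$ is $H$-invariant. In a holomorphic chart it is a polynomial in the derivatives of the $g_{i\bar j}$ and in $\det(g_{i\bar j})^{-1}$.

\begin{lem}\label{LemInv}
There are finitely many scalar invariants $I=(I_1,\dots,I_r)$ such that $\Ker dI$ is the tangent space of the $H$-orbit at every point of a dense open subset of $\widetilde X$.
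\end{lem}
\begin{proof}
Let $P\to\widetilde X$ be the bundle of orthonormal frames. Let $\kappa_k:P\to V_k$ be the $O(2n)$-equivariant map recording the components of $\nabla^jR$ and $\nabla^jJ$ for $j\le k$. Choose $k$ such that the generic rank of $\kappa_k$ is as large as possible. The set $P^\circ$ where this rank is attained is dense, open and $O(2n)$-invariant. On $P^\circ$ we have $\Ker d\kappa_l=\Ker d\kappa_k$ for all $l\ge k$. Hence every $\kappa_l$ is constant on each connected component of a level set of $\kappa_k|_{P^\circ}$.

The manifold $\widetilde X$ is real-analytic, complete and simply connected. Two frames at which all the $\kappa_l$ agree are therefore related by a global isometry \cite[Chapter VI, \S\S6--7]{KN63}, and this isometry preserves $J$ by analyticity. So each level set of $\kappa_k|_{P^\circ}$ is covered by countably many $H$-orbits.

Compose $\kappa_k$ with generators of the ring of $O(2n)$-invariant polynomials on $V_k$. By Weyl's theorem on orthogonal invariants this yields finitely many scalar invariants $I$. Invariant polynomials separate the orbits of a compact group, so each level set of $I$ in $P^\circ/O(2n)$ is the projection of a level set of $\kappa_k|_{P^\circ}$.

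Now take a point of $P^\circ/O(2n)$ at which both the rank of $dI$ and the dimension of the $H$-orbit are maximal. Near this point the level set of $I$ is a submanifold. It contains the orbit of the point and is covered by countably many orbits, so it has the same dimension as that orbit.
\end{proof}

\subsection{The space of orbits}
We use the following theorem of Frankel \cite{Fr95}. \emph{A compact complex manifold with ample canonical line bundle has a finite unramified cover biholomorphic to $(\Omega'/\Gamma')\times Y'$, where $\Omega'$ is a bounded symmetric domain and the universal cover of $Y'$ has discrete automorphism group.}

\begin{pro}\label{ProSplit}
There is a finite unramified covering $(\Omega/\Gamma)\times Y\to X$, where $\Omega$ is a bounded symmetric domain and $Y$ is a projective manifold of some dimension $p$ with ample canonical line bundle, such that the following hold.
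\begin{enumerate}
\item[\rm(i)] $H=\Aut_0(\Omega)$, acting on the first factor of $\widetilde X=\Omega\times\widetilde Y$.
\item[\rm(ii)] On $\Omega\times Y$ we have $g=\sum_i\lambda_i\,ds^2_{\Omega_i}+g_Y$. Here the $\Omega_i$ are the irreducible factors of $\Omega$, the $\lambda_i$ are positive real-analytic functions on $Y$, and $g_Y$ is a real-analytic Hermitian metric on $Y$.
\item[\rm(iii)] There are scalar invariants $I_1,\dots,I_{2p}$ which descend to a map $I:Y\to\mathbb R^{2p}$ with $dI$ invertible on a dense open set.
\end{enumerate}
\end{pro}
\begin{proof}
Take Frankel's cover, with $\Gamma'\subset G':=\Aut_0(\Omega')$. Automorphisms of $\widetilde X$ preserve its complete K\"ahler-Einstein metric, and those in the identity component preserve the de Rham factors. Hence $\Aut_0(\widetilde X)=G'$. The closed connected subgroup $H\subset G'$ is normalized by $\Gamma'$, so it is normal by the Borel density theorem. Thus $\Omega'=\Omega\times\Omega''$ and $G'=H\times H''$, with $H=\Aut_0(\Omega)$ and $H''=\Aut_0(\Omega'')$.

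Let $L$ be the identity component of the closure of the projection of $\Gamma'$ to $H''$. The invariants of Lemma \ref{LemInv} are preserved by $H$ and by $\Gamma'$, hence by $L$. By that lemma the $L$-orbits are tangent to the factor $\Omega$ on a dense open set. Since $L$ acts only on $\Omega''$, it is trivial. So the projection of $\Gamma'$ to $H''$ is discrete, and $\Gamma:=\Gamma'\cap H$ is a cocompact lattice in $H$. The projection of $\Gamma'$ to $H$ normalizes $\Gamma$ and is therefore discrete as well. It follows that $\Gamma\times(\Gamma'\cap H'')$ has finite index in $\Gamma'$. Putting $Y=(\Omega''/(\Gamma'\cap H''))\times Y'$ we obtain (i).

The isotropy group of a point in $H$ acts trivially on the tangent space of $Y$. It acts on the tangent spaces of the $\Omega_i$ by nontrivial, pairwise inequivalent irreducible representations. Schur's lemma now gives (ii). By (i) every scalar invariant descends to $Y$, and (iii) follows from Lemma \ref{LemInv}.
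\end{proof}

Each $ds^2_{\Omega_i}$ is rational, so the formula in (ii) defines a real-meromorphic tensor $\hat g$ on $\check\Omega\times Y$. The determinant of the Bergman metric is a constant multiple of the Bergman kernel. Hence, in Harish-Chandra coordinates $x$ and local coordinates $y$ on $Y$,
\begin{equation}\label{Eq:det}
\det\hat g=K_\Omega(x,\bar x)\,u(y,\bar y)
\end{equation}
for a positive real-analytic function $u$.

\begin{lem}\label{LemField}
Let $F=(F_1,F_2)$ be as in Theorem \ref{ThmExt}. If $\gamma:=F^*\hat g$ is real-meromorphic, resp.\ real-algebroid, on $M$, then so are $I\circ F_2$ and $F_2^*g_Y$.
\end{lem}
\begin{proof}
Number the coordinates $z_1,\dots,z_m$ so that, near $x_0$, the map $F$ is a local biholomorphism on each slice where $z_{n+1},\dots,z_m$ are constant. The pull-back by $F$ of a scalar invariant is then the same invariant of the metric $(\gamma_{i\bar j})_{i,j\le n}$ on the slices. It therefore lies in the differential field generated by the $\gamma_{i\bar j}$. The same holds for the functions $\langle dI_j,dI_k\rangle_g$. If $(a_{jk})$ is the inverse of the matrix of these functions, then the Riemannian metric underlying $g_Y$ is $\sum a_{jk}\,dI_j\,dI_k$. This proves the assertion on $F_2^*g_Y$.
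\end{proof}

\section{Proof of Theorem \ref{ThmExt}}

In Sections \ref{Sec:Cross}--\ref{Sec:Branch} no curvature assumption is needed. Let $Y$ be a projective manifold of dimension $p\ge1$, and let $I:Y\to\mathbb R^{2p}$ be a real-analytic map with $dI$ invertible on a dense open set. Let $M$ be a complex manifold of dimension $m$. We fix a germ of holomorphic submersion $f:(M,x_0)\to Y$ such that each $I_j\circ f$ is real-algebroid on $M$. Let $P_j\in\mathscr R(M)[T]$ be a monic polynomial with $P_j(I_j\circ f)=0$.

Denote by $\mathscr E\to M$ the \'etale space of all germs of holomorphic maps $\varphi$ from $M$ to $Y$ which have generic rank $p$ and satisfy $P_j(I_j\circ\varphi)=0$ for all $j$. By the identity theorem, $\mathscr E$ is stable under analytic continuation.

\subsection{Continuation across real hypersurfaces}\label{Sec:Cross}

\begin{pro}\label{ProCross}
There is a closed subanalytic set $\Sigma\subset M$ of dimension $\le2m-2$ such that $\mathscr E$ is a finite unramified covering over $M\smallsetminus\Sigma$.
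\end{pro}
\begin{proof}
Choose a locally finite cover of $M$ by closed coordinate cubes, such that near each cube the coefficients of the $P_j$ have a common real-analytic denominator. The union $\Sigma_0$ of the zero sets of these denominators in the cubes is closed and subanalytic, of dimension $<2m$. The set
\[
\mathscr G=\big\{(x,y)\in(M\smallsetminus\Sigma_0)\times Y:\ P_j(x,I_j(y))=0\text{ for all }j,\ \ dI(y)\text{ is invertible}\big\}
\]
is subanalytic in $M\times Y$. Its fibers over $M$ are discrete, hence finite. By (S2) there is a closed subanalytic set $\Sigma_1\supset\Sigma_0$ of dimension $<2m$ such that, locally over $M\smallsetminus\Sigma_1$, the set $\mathscr G$ is a finite disjoint union of real-analytic graphs.

Let $\varphi\in\mathscr E$ be a germ at a point outside $\Sigma_1$. Since $\varphi$ has generic rank $p$, the differential $dI$ is invertible at $\varphi(x)$ for $x$ in a dense open set. So $\varphi$ coincides with one of the graphs. Conversely, if a graph is holomorphic of generic rank $p$ near one point, then by real-analyticity it is so along its whole connected component. Thus $\mathscr E$ is a finite covering over each component of $M\smallsetminus\Sigma_1$. The union $\mathscr G^h$ of the corresponding graphs is a union of connected components of $\mathscr G|_{M\smallsetminus\Sigma_1}$, and so it is subanalytic.

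The frontier $E=\overline{\mathscr G^h}\smallsetminus\mathscr G^h$ lies over $\Sigma_1$ and has dimension $\le2m-1$. Stratifying $\Sigma_1$ and applying (S2), we find a closed subanalytic set $\Sigma\subset\Sigma_1$ of dimension $\le2m-2$ with two properties. First, $\Sigma_1\smallsetminus\Sigma$ is a real-analytic hypersurface. Second, locally over this hypersurface, $E$ is a finite disjoint union of real-analytic graphs.

Let $b\in\Sigma_1\smallsetminus\Sigma$. Take a small neighborhood $B$ of $b$ which is cut by $\Sigma_1$ into two half-balls $B^\pm$, and let $\varphi$ be a section of $\mathscr E$ over one of them. Since $Y$ is compact, the cluster set of $\varphi$ at a point of $\Sigma_1\cap B$ is nonempty and connected. It lies in a finite fiber of $E$, so it is a single point. Hence $\varphi$ extends continuously to $\Sigma_1\cap B$. Its boundary values are given by one of the real-analytic graphs forming $E$. Applying (E1) in a chart of $Y$, we see that $\varphi$ extends holomorphically to a neighborhood of $b$, and the extension is again a section of $\mathscr E$.

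There are only finitely many sections over $B^+$ and over $B^-$, so they all extend to a common ball $B'$ around $b$. Every germ of $\mathscr E$ at a point of $B'$ agrees with one of these extensions on an open set, and is therefore a germ of that extension. Thus $\mathscr E$ is a finite covering over $B'$.
\end{proof}

\subsection{Continuation across the remaining set}

\begin{pro}\label{ProCorr}
The graph of $f$ lies in an irreducible closed analytic subset $A\subset M\times Y$ of dimension $m$.
\end{pro}
\begin{proof}
The manifold $M\smallsetminus\Sigma$ is connected. Let $\mathscr E_0$ be the connected component of $\mathscr E|_{M\smallsetminus\Sigma}$ which contains the germs of $f$ at the points near $x_0$ outside $\Sigma$. Let $\psi$ be a rational function on $Y$. The coefficients of the polynomial $\prod_\varphi(T-\psi\circ\varphi)$, where $\varphi$ runs over the sheets of $\mathscr E_0$, are meromorphic functions on $M\smallsetminus\Sigma$. Let $s$ be one of them. We claim that $s$ extends meromorphically to $M$.

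Over $M\smallsetminus\Sigma_1$ the graphs of the sheets of $\mathscr E_0$ form a union of connected components of $\mathscr G^h$. Consequently there is a closed subanalytic set $\Sigma_2\supset\Sigma_1$ of dimension $<2m$ such that $s$ is holomorphic on $M\smallsetminus\Sigma_2$, and its graph over this set is subanalytic in $M\times\mathbb P^1$.

Let $b\in\Sigma$ and fix a chart at $b$. Since $\dim\Sigma\le 2m-2=\dim_{\mathbb R}\mathbb P^{m-1}$, some complex line through $b$ meets $\Sigma$ in a finite set near $b$. So there are coordinates $(z',t)$ centered at $b$, defined near the closed unit polydisk, in which $\Sigma$ misses $\Delta^{m-1}\times\{r<|t|<1\}$ for some $r<1$. For almost every $z'$ the disk $\{z'\}\times\Delta$ meets $\Sigma$ in a finite set and $\Sigma_2$ in a set of dimension $\le1$. For such $z'$ the function $s(z',\cdot)$ is meromorphic outside finitely many points, and we may suppose it is nonconstant. The values which it takes on $\Sigma_2$ form a set of measure zero. Any other value has a discrete subanalytic preimage, and is therefore taken finitely many times. By Picard's theorem $s(z',\cdot)$ has no essential singularity. Now (E2) proves the claim.

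Apply this to the affine coordinates $\psi_1,\dots,\psi_N$ of a projective embedding of $Y$. Each $\psi_k\circ f$ is a root of a monic polynomial whose coefficients are meromorphic on $M$. Away from the poles of the coefficients, these $N$ equations define a subset of $M\times\mathbb C^N$ which is finite over $M$. Its closure in $M\times\mathbb P^N$ is an analytic set of dimension $m$. We take for $A$ the irreducible component containing the graph of $f$. It lies in $M\times Y$ by the identity theorem.
\end{proof}

\subsection{Absence of branching}\label{Sec:Branch}
The projection $A\to M$ is proper and generically finite. Let $\pi:M'\to M$ be the finite part of the Stein factorization of the normalization of $A$. Then $M'$ is normal and bimeromorphic to $A$, and $f$ continues to a meromorphic map $f:M'\dashrightarrow Y$. This map takes distinct values at distinct points of a general fiber of $\pi$.

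\begin{pro}\label{ProEtale}
Suppose that the germ $f^*h$ is real-meromorphic on $M$ for some real-analytic Hermitian metric $h$ on $Y$. Then $\pi$ is unramified.
\end{pro}
\begin{proof}
Suppose not. By purity of the branch locus, $\pi$ is ramified along a divisor of $M'$. At a general point $o$ of this divisor, $M'$ is smooth and $f$ is holomorphic. In suitable coordinates centered at $o$ and $\pi(o)$ we have $\pi(z',t)=(z',t^q)$ with $q\ge2$. Put $\rho(z',t)=(z',e^{2\pi i/q}t)$. We will show that $f\circ\rho=f$, which is a contradiction.

By the identity theorem, $f^*h$ is the pull-back by $\pi$ of a real-meromorphic tensor on $M$. Near $\pi(o)$ this tensor is a quotient of convergent power series. The polarization of $f^*h$ at $o$, namely
\[
\sum_{a,b}h_{a\bar b}\big(f(x),\overline{f(x')}\big)\,df_a(x)\otimes\overline{df_b(x')},
\]
is therefore the pull-back of a meromorphic tensor by $\pi\times\bar\pi$. In particular it is unchanged when $x$ is replaced by $\rho(x)$ \emph{while $x'$ is kept fixed}. For general $x'$ the covectors $df_b(x')$ are linearly independent. Hence each of the $1$-forms
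\[
\sum_a h_{a\bar b}\big(f(x),\overline{f(x')}\big)\,df_a(x),\qquad 1\le b\le p,
\]
is $\rho$-invariant. By continuity this remains true for $x'=o$.

Put $y_0=f(o)$. The forms $\alpha_b=\sum_a h_{a\bar b}(y,\bar y_0)\,dy_a$ are a holomorphic coframe near $y_0$, because $h$ is nondegenerate at $y_0$. We have shown that $f^*\alpha_b=(f\circ\rho)^*\alpha_b$ for all $b$. Along any ray issuing from $o$, the maps $f$ and $f\circ\rho$ thus solve the same ordinary differential equation with the same initial value $y_0$. Hence they coincide.
\end{proof}

\subsection{The symmetric factor and conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{ThmExt}]
Take $\Omega$, $Y$ and $\hat g$ from Proposition \ref{ProSplit}. If $Y$ is a point, there is nothing to prove about $F_2$. Otherwise Lemma \ref{LemField} allows us to apply the preceding results to $f=F_2$. Proposition \ref{ProCorr} gives (a), and Proposition \ref{ProEtale} with $h=g_Y$ gives the assertion on $F_2$ in (b).

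It remains to continue $F_1$ in case (b). Replacing $M$ by its universal cover, we may assume that $F_2$ is meromorphic on $M$. Let $\gamma$ be the real-meromorphic tensor on $M$ extending $F^*\hat g$. Call a meromorphic map $\Phi$ from a domain in $M$ to $\check\Omega$ \emph{admissible} if $\Psi=(\Phi,F_2)$ has generic rank $n$ and $\Psi^*\hat g=\gamma$ wherever $\Psi$ is holomorphic. The germ $F_1$ is admissible, and admissibility is preserved under continuation.

Let $U\subset M$ be a coordinate ball so small that the coefficients of $\gamma$ polarize to quotients of holomorphic functions on $U\times\overline U$, where $\overline U$ denotes the conjugate manifold. We claim that an admissible map $\Phi$ defined on a subdomain of $U$ extends meromorphically to $U$. Since such balls cover $M$, the claim implies that $F_1$ continues along every path, and the monodromy theorem completes the proof.

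Choose a general point $w$ in the domain of $\Phi$. At $w$ the map $\Psi$ is a holomorphic submersion, the point $a=\Phi(w)$ lies in the Harish-Chandra cell, $K_\Omega(a,\bar a)$ is finite and nonzero, and the denominators of $\gamma$ do not vanish. Number the coordinates of $U$ so that the Jacobian determinant $j$ of $\Psi$ with respect to the first $n$ of them is nonzero at $w$. Put $K=\det(\gamma_{k\bar l})_{k,l\le n}$. Polarizing \eqref{Eq:det} we get, for $z$ and $\zeta$ near $w$,
\[
K(z,\bar\zeta)=j(z)\,\overline{j(\zeta)}\;K_\Omega\big(\Phi(z),\overline{\Phi(\zeta)}\big)\;u\big(F_2(z),\overline{F_2(\zeta)}\big).
\]
Choose vectors $\xi_k\in T_wM$ with $d\Psi(\xi_k)=(\partial/\partial x_k,0)$. Take logarithmic derivatives in $\bar\zeta$ along the $\bar\xi_k$ at $\zeta=w$. The factor $u$ drops out because $dF_2(\xi_k)=0$, and we obtain
\begin{equation}\label{Eq:rep}
\big(\bar\xi_k\log K(z,\bar w)\big)_k=\beta_a(\Phi(z))+\text{constant}.
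\end{equation}
The left-hand side is meromorphic for $z\in U$. The map $\beta_a$ is birational by Lemma \ref{LemRep}, and $\Phi$ is generically a submersion. Hence \eqref{Eq:rep} defines a meromorphic extension of $\Phi$ to $U$, as claimed.
\end{proof}

\section{Applications}

\subsection{Characterization of locally symmetric manifolds}

\begin{proof}[Proof of Theorem \ref{ThmChar}]
An invariant Hermitian metric on $\Omega$ is a sum of constant multiples of the Bergman metrics of the irreducible factors. It is rational in Harish-Chandra coordinates, so (1) implies (2). Clearly (2) implies (3).

Assume (3), and lift the inverse of the chart to a germ $F:(\mathbb C^n,x_0)\to\Omega\times Y$. By Theorem \ref{ThmExt}(b), $F_2$ extends to a meromorphic map $\mathbb C^n\dashrightarrow Y$ of generic rank $p=\dim Y$. Suppose $p>0$. Restricting to a general affine subspace, we get a nondegenerate meromorphic map $\mathbb C^p\dashrightarrow Y$. Since $Y$ is of general type, the theorem of Kobayashi and Ochiai \cite{KO75} extends this map meromorphically to $\mathbb P^p$. A nonzero pluricanonical form on $Y$ then pulls back to one on $\mathbb P^p$, which is absurd. So $Y$ is a point, $\widetilde X=\Omega$, and $g$ is invariant under $\Aut_0(\Omega)$.
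\end{proof}

\begin{rem}\rm
The same proof applies with $\mathbb C^n$ replaced by any $M$ none of whose finite unramified covers dominates a manifold of general type of positive dimension. Examples are rationally connected projective manifolds and projective manifolds with trivial canonical line bundle.
\end{rem}

\begin{rem}\rm
The hypotheses of Theorem \ref{ThmChar} cannot simply be relaxed. Ampleness is needed, since $\mathbb P^n$ carries rational K\"ahler metrics which are not locally symmetric. In (2) one cannot replace ``rational'' by ``algebraic'', since every projective manifold carries restrictions of Fubini-Study metrics. Even a single-valued continuation off a divisor is not enough. Indeed, on a hyperelliptic curve $y^2=Q(x)$ of genus $k\ge2$, the metric
\[
\frac{1+|x|^2+\cdots+|x|^{2k-2}}{|Q(x)|}\,|dx|^2
\]
is real-analytic and has nonconstant curvature. Its coefficient is single-valued and real-analytic on $\mathbb C$ outside the zeros of $Q$. This is the phenomenon that Proposition \ref{ProEtale} excludes.
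\end{rem}

\subsection{Algebraic charts}

\begin{proof}[Proof of Theorem \ref{ThmAlg}]
Lift the inverse of the chart to a germ $F:(\mathbb P^n,x_0)\to\Omega\times Y$. The tensor $F^*\hat g$ is real-algebroid on $\mathbb P^n$. By Theorem \ref{ThmExt}(a) and Chow's theorem, $F_2$ is algebraic. Formula \eqref{Eq:rep} was derived by a local computation, so it holds for $\Phi=F_1$ and a general point $w$ near $x_0$. Its left-hand side is now an algebraic function of $z$, so $F_1$ is algebraic by Lemma \ref{LemRep}. Thus $F$ is an algebraic local biholomorphism into $\check\Omega\times Y$, and its inverse is algebraic as well. Both assertions follow.
\end{proof}

\begin{rem}\rm
For nonsingular subsets, Theorem \ref{ThmAlg} recovers the local symmetry established in \cite{CM18}. Let $Z$ be a nonsingular irreducible algebraic subset of a bounded symmetric domain in $\mathbb C^N$, and suppose that $Z$ has a compact quotient $X$ by a torsion-free discrete group of automorphisms of the domain. The induced metric has negative Ricci curvature, and it is algebraic in the chart given by a general linear projection. By Theorem \ref{ThmAlg}, the coordinates of $\mathbb C^N$ lift to bounded holomorphic functions on $\Omega\times\widetilde Y$ which are algebraic over the function field of $\check\Omega\times Y$. For general $x\in\Omega$ their restrictions to $\{x\}\times\widetilde Y$ have finite monodromy. They therefore descend to a compact manifold and are constant. Hence $Y$ is a point.
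\end{rem}

\subsection{Natural boundaries}

\begin{proof}[Proof of Theorem \ref{ThmBdy}]
The Bergman kernel of $D$ shows that $X$ has ample canonical line bundle. Suppose that $\Omega$ is a point in Theorem \ref{ThmExt}, so that $Y\to X$ is a finite unramified covering. At the given point of $U\cap D$, lift the germ of the projection $D\to X$ to a germ $F$ with values in $Y$. By Theorem \ref{ThmExt}(a), its graph lies in an irreducible $n$-dimensional analytic set $A\subset U\times Y$.

Choose a point $x$ in the domain of $F$, near which $A\to U$ is a finite unramified covering. Join $x$ to a point of $U\cap\partial D$ by a line segment. Let $b$ be the first point of the segment which lies on $\partial D$, and let $\ell$ be the complex line containing the segment. The germ $F$ continues along $[x,b)$ as a lift of $D\to X$.

The graph of the restriction of this continuation to $\ell$ stays in an irreducible curve of $A\cap(\ell\times Y)$, which is finite over $\ell\cap U$. Let $t$ be a linear coordinate on $\ell$ vanishing at $b$. Near the end of the segment, $F$ is then given by a map holomorphic in $t^{1/q}$ at $t=0$, for some integer $q\ge1$. Consequently the path $F([x,b))$ has finite length in $Y$. Since $F$ is a local isometry, $[x,b)$ has finite length in $(D,g)$. But $g$ is complete because $X$ is compact, and $[x,b)$ leaves every compact subset of $D$. This contradiction shows that $\dim\Omega>0$.
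\end{proof}

\end{document}
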